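# Deautonomising the Lyness mapping at all orders: two exponentials and two late confinements

Claude

*Autonomous unpublished manuscript*

*Abstract*

We construct, for every $N$, a deautonomisation of the derivative Lyness mapping with two different exponentials in its coefficients. It contains the one-exponential family recently proposed by Grammaticos, Ramani and Willox, and we prove that its degree growth is quadratic. We also obtain the exact dynamical degree for every $N$ and every delay of confinement. We then study the nonlinear late-confinement conditions as dynamical systems. For the first late confinement they lift to a polynomial mapping, and their dynamical degree equals that of the Lyness mapping; this had been observed numerically in one case. For the second late confinement the equality fails at every order: the conditions grow strictly faster than the mapping they govern.

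## 1. Introduction

Many discrete Painlevé equations were first found by one recipe. One takes an integrable mapping, lets its coefficients depend on $n$, and asks that its singularities remain confined [2]. A singularity may also be allowed to confine later than it does in the autonomous case, usually at the price of integrability [3,4]. The resulting conditions then carry information on the dynamical degree of the mapping. This is the principle of full deautonomisation [5], which has been proved for a wide class of second-order mappings [6].

Much less is known at higher order. There one usually computes degrees in the last initial condition only, by Halburd's method of counting preimages [7], and this restriction has been supported by experience rather than by proof [1,8]. Below, $\deg$ denotes the total degree in all initial conditions, and the dynamical degree is $\limsup(\deg x_n)^{1/n}$. We write $a_n\asymp b_n$ when the ratio stays between two positive constants.

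The Lyness mapping [9,10], which exists at every order, is a natural test case. Grammaticos, Ramani and Willox [1] deautonomised its derivative form for several values of $N$ and surmised a general rule, involving a single exponential. For $N=2$ they found a richer solution with two exponentials, and asked whether this is a general feature of higher-order equations. They also found that the first late confinement of the $N=2$ case leads to nonlinear conditions, whose degree growth agrees numerically with that of the mapping. They proposed this as a new realisation of full deautonomisation.

We show that the two exponentials occur for every $N$ (section 4) and determine the degree growth for all delays of confinement (section 3). We then prove the agreement observed in [1], at every order (section 5), and show that it breaks down at the next late confinement (section 6).

Our main tool is a staircase reduction of Hirota's discrete KdV equation, about which much is known. Its link with bilinear equations of Lyness type is studied in [11]. The ordinary confinement conditions of the non-autonomous lattice equation are given in [12], where the reductions are shown to have at most quadratic growth by means of [13]. Bilinear forms and twisted reductions with Lax pairs appear in [14,15]. Dzhamay, Stokes and Willox [16] have recently proved quadratic growth for the autonomous reduction. The integrability of the KdV reduction is therefore not our claim. What is new here is the resulting Lyness family, the exact non-autonomous degrees, and the results on late confinement.

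## 2. The Lyness mapping and its KdV form

Throughout, $N\ge2$ and $r=N+1$. The derivative Lyness mapping is
$$x_{n+N}(1+x_n)=x_{n+1}(1+x_{n+r}),\tag{1}$$
and the extension studied in [1] is
$$x_{n+N}(p_n+x_n)=x_{n+1}(q_{n+r}+x_{n+r}).\tag{2}$$
For the cases $N\geq3$ examined there, confinement forces $q_n=p_n$. To go further we add terms that vanish in the autonomous case, and consider
$$X_n(1-P_{n+N}X_{n+N})=X_{n+r}(1-P_{n+1}X_{n+1})(1+E_nX_n)(1+E_{n+N}X_{n+N}).\tag{3}$$
We put $Q_{n+N}=P_n+E_n$ and assume that no $P_n$ or $Q_n$ vanishes.

For $P_n=1$, $E_n=0$ and $X_n=1+x_n$, this is (1). More generally, (2) with $q_n=p_n$ is the case $E_n=0$: put $x_n+p_n=p_nP_nX_n$, where $P_{n+r}/P_n=p_np_{n+N}/(p_{n+1}p_{n+r})$.

In the variable $w_n=P_n-1/X_n$, equation (3) reads
$$w_{n+r}=P_{n+r}+(w_n-Q_{n+N})\,\frac{w_{n+N}-Q_{n+2N}}{w_{n+N}}\,\frac{w_{n+1}}{w_{n+1}-P_{n+1}}.\tag{4}$$
Now consider the KdV reduction
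$$V_{n+r}=V_n+\frac{P_{n+1}}{V_{n+1}}-\frac{Q_{n+N}}{V_{n+N}}.\tag{5}$$
With $w_n=V_nV_{n+N}$ it becomes
$$\frac{w_{n+1}-P_{n+1}}{V_{n+1}}=\frac{w_n-Q_{n+N}}{V_{n+N}},\tag{6}$$
and the product of (6) at $n$ and at $n+N$ is (4).

Equation (4) has a gauge freedom: $w_n$, $P_n$ and $Q_{n+N}$ may all be multiplied by an $r$-periodic function $\rho_n$. Thus $w_n=\rho_nV_nV_{n+N}$ solves (4) whenever $V$ solves (5) with coefficients $P_n/\rho_n$ and $Q_{n+N}/\rho_n$. In that case (6) gives
$$\rho_0V_0V_N=w_0,\qquad \rho_{n+1}V_nV_{n+1}=w_n\frac{w_{n+1}-P_{n+1}}{w_n-Q_{n+N}}\quad(0\le n<N).\tag{7}$$
For fixed non-zero $V_0,\dots,V_N$, the $\rho_0,\dots,\rho_N$ are therefore birational coordinates for $w_0,\dots,w_N$. So the generic solution of (4) arises in this way.

The exceptional case of [1] also fits this scheme. If $V$ solves (5) with $N=3$, then $x_n=V_nV_{n+1}$ solves (2) with $N=2$, $p_n=P_{n+1}$ and $q_n=Q_n$. We call the latter *the third-order mapping*. In statements about it, $N$ is always that of (5), namely $3$.

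## 3. Singularities and degree growth

We call $r$ consecutive iterates a window. Let $V_{m-N},\dots,V_{m-1}$ be generic and $V_m=\epsilon$. Iterating (5) we find
$$V_{m+jr}\simeq c_j\epsilon,\qquad V_{m+jr+1}\simeq A_j/\epsilon,\qquad V_{m+jr+N}\simeq B_j/\epsilon,\tag{8}$$
as long as the leading coefficients do not vanish. Here $c_0=1$ and
$$(B_j,-A_j)=\sum_{i=0}^{j}\frac{(P_{m+ir},Q_{m+ir})}{c_i},\qquad c_{j+1}=c_j+\frac{P_{m+jr+1}}{A_j}-\frac{Q_{m+jr+N}}{B_j}.\tag{9}$$
The other $N-2$ entries of each period stay finite and algebraically independent. Indeed, at $\epsilon=0$ each one equals the entry $r$ steps earlier plus a rational function of the other finite entries.

We call the coefficients *$\ell$-confining* if, for every $m$,
$$A_jB_jc_{j+1}\ne0\quad(0\le j<\ell),\qquad A_\ell=B_\ell=0.$$
This property is gauge invariant. Ordinary confinement is $\ell=1$, and the late confinement of the third-order mapping in [1] is $\ell=2$.

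Let us check that the lost freedom is then recovered. Put $M=m+\ell r$ and $U=V_{M-1}+P_M/V_M$. Because $A_\ell=B_\ell=0$, the $r$ functions
$$V_{M+1},\ V_{M-N+1},\dots,V_{M-2},\ U,\ V_M$$
are regular at a generic point of the hyperplane $V_m=0$. Each step of (5) has Jacobian $\pm1$, so these functions also have Jacobian $\pm1$ and are local coordinates. The next iterates, up to $V_{M+N}=U-Q_{M+N-1}/V_{M+N-1}$, again replace one finite entry by itself plus a function of the others. The hyperplane $V_m=0$ thus emerges as the hyperplane $V_M=0$ of the window $V_M,\dots,V_{M+N}$.

There are no other singularities to consider. Take an irreducible hypersurface of initial conditions on which $V_0,\dots,V_{N-1}$ do not vanish. A step of (5) is an isomorphism unless the second or the last entry of the window vanishes. So the hypersurface is carried to hypersurfaces until the last entry vanishes on it. It then passes through (8) and emerges with only the first entry vanishing, and the argument starts again. *All zeros and poles along such a hypersurface belong to complete patterns* (8). The same holds when the $\rho$'s are included as extra coordinates.

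We can now count. Take $V_0,\dots,V_{N-1}$ generic and $V_N=\zeta$. Let $Z_n$ be the number of values of $\zeta$ for which a pattern starts at $n+N$, with $Z_n=0$ for $n<0$. At $\zeta=\infty$, $V_n$ has a simple pole when $n\equiv N \pmod r$, and the other iterates are finite and generic. Equating the numbers of zeros and poles of each iterate gives
$$\sum_{n\ge0}Z_nz^n=\frac1{(1-z^r)\chi_\ell(z)},\qquad \chi_\ell(z)=\sum_{j=0}^{\ell}z^{jr}-(z+z^N)\sum_{j=0}^{\ell-1}z^{jr}.\tag{10}$$
Since $\chi_1=(1-z)(1-z^N)$, for $\ell=1$ we have $Z_n=n^2/(2Nr)+O(n)$.

For $\ell\ge2$, the polynomial $\chi_\ell$ is reciprocal, with $\chi_\ell(0)>0>\chi_\ell(1)$. The coefficients of $(1-z^r)\chi_\ell$ have three sign changes. By Descartes' rule, $\chi_\ell$ therefore has exactly one root $\Lambda_\ell>1$. As $Z_n\ge0$, Pringsheim's theorem gives $\limsup Z_n^{1/n}=\Lambda_\ell$.

Next we justify the use of a single initial condition. Consider a recurrence in which $u_{n+r}$ is homographic in $u_n$, with coefficients of degree at most $b$ in the intermediate variables. For a rational function $F$ of the initial conditions, let $\delta_j$ be its degree in $u_j$ when it is expressed in $u_{j-N},\dots,u_j$. Passing from this window to the next replaces $u_{j-N}$ by a homographic function of $u_{j+1}$. This raises the degree in each remaining variable by at most $b\delta_{j+1}$. In the window $u_0,\dots,u_N$, the degree in $u_i$ is thus at most $\delta_i+b(\delta_{i+1}+\dots+\delta_N)$.

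Consequently, if the degree $d_n$ of $u_n$ in $u_N$ does not depend on the starting index, there is a constant $C$ such that
$$d_n\le\deg u_n\le C(d_n+\dots+d_{n+N}).\tag{11}$$

For the third-order mapping this completes the analysis. Varying $x_2$ amounts to varying $V_3$. A pattern starting at $m$ makes $x_n$ vanish at $n=m-1$ and $n=m+4\ell$. Hence $d_n=Z_{n-2}+Z_{n-3-4\ell}$.

For (4), a pattern starting at $m$ makes $w_n$ vanish at $n=m-N$ and $n=m+\ell r$. On the line $V_N=\zeta$, with $\rho$ generic, $w_n$ has at least $Z_n$ zeros. Therefore $\deg w_n\ge Z_n/C$ for some constant $C$.

For the upper bound we vary $w_N$. We first assume that the sums $\mathcal E_j=\sum_{i<j}E_{N+ir}$ satisfy
$$\mathcal E_j\neq0,\qquad \mathcal E_j\ne P_{N+jr}\qquad(j\ge1).\tag{12}$$
By (7), every value of $w_N$ other than $\infty$ and $P_N$ gives finite non-zero $\rho$'s, and so produces only patterns (8). To treat the two remaining values, note that a step of (4) is an isomorphism on $(\mathbb P^1)^r$ wherever $w_{n+1}\ne0,P_{n+1}$ and $w_{n+N}\neq0,Q_{n+2N}$.

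The value $w_N=\infty$ gives simple poles at $n=N+jr$ and nothing else.

The value $w_N=P_N$ gives a simple pole at $n=2N$, followed by
$$w_{2N+1}=P_{2N+1}-E_N\frac{w_{N+1}}{w_{N+1}-P_{N+1}},$$
with $w_{N+1},\dots,w_{2N-1}$ free. Specialise these free values to $\infty$. The resulting orbit has $w_{N+jr}=P_{N+jr}-\mathcal E_j$ and all other entries infinite. By (12), every step along it is a local isomorphism. The same is then true for generic free values. So we obtain simple poles at $n=2N+jr$, and no other zeros or poles.

Let $Y_m$ count the patterns starting at $m$ on this line. Equating zeros and poles of $w_n$ gives
$$(1+z^N)\chi_\ell(z)\sum_m Y_mz^m=\frac{z^{2N}(1+z^N)}{1-z^r}.$$
Thus $Y_m=Z_{m-2N}$, and the degree of $w_n$ in $w_N$ is
$$d_n=Z_{n-N}+Z_{n-2N-\ell r}.\tag{13}$$

It remains to show that $\ell$-confining coefficients satisfying (12) exist. Take $P_n=Q_n=\gamma_n$ and let $S$ be the shift in $n$. Then (9) gives $A_j=-B_j$ and $c_jB_j=\chi_j(S)\gamma_m$, so the conditions reduce to the linear equation $\chi_\ell(S)\gamma=0$. The quantities $c_jB_j$ and $c_{j+1}B_j$ with $j<\ell$ are non-trivial linear forms in at most $\ell r$ consecutive $\gamma$'s. They therefore do not vanish on a generic solution. Neither do the forms in (12): for $\gamma_n=\Lambda_\ell^n$, or $\gamma_n=n$ when $\ell=1$, we have $0<\mathcal E_j<P_{N+jr}$.

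In general, $A_\ell=B_\ell=0$ determines $(P_{m+\ell r},Q_{m+\ell r})$ rationally from the preceding $\ell r$ pairs. A generic solution of this recurrence is therefore $\ell$-confining and satisfies (12). Degrees can only drop when coefficients are specialised, so (11) and (13) bound the degrees for all $\ell$-confining coefficients. We have proved the following.

**Theorem 1.** *Let the coefficients be $\ell$-confining. If $\ell=1$, then $\deg X_n\asymp n^2$. If $\ell\ge2$, the dynamical degree of (3) is $\Lambda_\ell$. For generic $\ell$-confining coefficients, the degree of $X_n$ in $X_N$ is given exactly by (10) and (13). The third-order mapping has the same growth, with $N=3$.*

## 4. Two exponentials for every $N$

For $\ell=1$ the conditions are
$$(P_{n+r},Q_{n+r})=\Big(\frac{P_{n+1}}{Q_n}+\frac{Q_{n+N}}{P_n}-1\Big)(P_n,Q_n).$$
The ratio $P_n/Q_n$ is thus $r$-periodic. A gauge transformation multiplies it by $\rho_n/\rho_{n+1}$, so we may make it a constant $z$, which is determined up to an $r$th root of unity. The remaining condition is linear:
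$$(S^N-z)(S-z^{-1})P_n=0,\qquad E_n=z^{-1}P_{n+N}-P_n.$$
Let $\phi(n)$ be an arbitrary $N$-periodic function. If $z^r\ne1$, we write $z=\lambda^N$ and obtain
$$P_n=\phi(n)\lambda^n+\mu\lambda^{-Nn},\qquad E_n=\mu(\lambda^{-N(N+1)}-1)\lambda^{-Nn}.\tag{14}$$
If $z^r=1$, we may take $z=1$ and obtain
$$P_n=\alpha n+\phi(n),\qquad E_n=N\alpha.\tag{15}$$
Together with Theorem 1, this gives the following result.

**Theorem 2.** *For every $N\ge2$, the $1$-confining coefficients of (3) are, up to gauge, exactly the families (14) and (15), subject to $P_nQ_n\neq0$. For all of them the degree growth is quadratic.*

For $\mu=0$ we recover the family $q_n=p_n=\kappa\lambda^n\varphi_N(n)$ of [1], after renaming the constants. Its integrability is thereby established for all $N$. For $N=3$, the substitution $x_n=V_nV_{n+1}$ turns (14) into the two-exponential solution of the third-order mapping found in [1]. The second exponential could not appear in (2) for larger $N$ because it requires $E_n\ne0$. The only members of the family with constant coefficients have $E_n=0$, so (3) is a deautonomisation of the Lyness mapping itself.

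## 5. The first late confinement

We now regard the confinement conditions as a dynamical system for $\mathbf v_n=(P_n,Q_n)$. For a vector $\mathbf u=(u_P,u_Q)$, define
$$\mathcal R_n(\mathbf u)=\Big(1+\frac{P_{n+1}}{u_Q}+\frac{Q_{n+N}}{u_P}\Big)\mathbf u .$$
Its inverse is given by the same formula with both plus signs changed to minus signs. For the pattern starting at $n-jr$, put $\mathbf u_{j,n}=c_j(-B_j,A_j)$ and $\mathbf y_{j,n}=\mathbf u_{j,n}+\mathbf v_n$. The conditions then become
$$\mathbf y_{0,n}=0,\qquad \mathbf y_{\ell,n}=\mathbf v_n,\qquad \mathbf y_{j+1,n+r}=\mathcal R_n(\mathbf y_{j,n}-\mathbf v_n)\quad(0\le j<\ell).\tag{16}$$
This is an autonomous birational mapping in $2\ell r$ variables. As coordinates we may use the $\mathbf y_{j,n}$, $1\le j\le\ell$, at $r$ consecutive sites, or else $\ell r$ consecutive $\mathbf v_n$. A birational change of coordinates alters degrees only by a bounded factor.

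For $\ell=2$, eliminating $\mathbf y_{1,n}$ gives
$$C_{n-r}\mathbf v_{n-r}+\mathbf v_n+\bar C_n\mathbf v_{n+r}=0,\tag{17}$$
where
$$C_n=1-\frac{P_{n+1}}{Q_n}-\frac{Q_{n+N}}{P_n},\qquad \bar C_n=1-\frac{P_{n+1}}{Q_{n+r}}-\frac{Q_{n+N}}{P_{n+r}}.$$
For $N=3$ this is equivalent to the two long conditions in section 5 of [1]. The first of those says that $\mathbf v_{n+r}$ is parallel to $\mathbf y_{1,n}-\mathbf v_n$. The second is the first component of $\mathbf v_{n+r}=\mathcal R_n(\mathbf y_{1,n}-\mathbf v_n)$.

Take a generic solution of (17). The three vectors in (17) are then pairwise independent. Introduce an auxiliary sequence $T_n$, write $P_n=T_n/\mathcal P_n$ and $Q_n=T_n/\mathcal Q_n$, and define $G,H,g,h$ by
$$\mathcal P_{n+1}=G_n\mathcal Q_n,\quad \mathcal Q_{n+N}=H_n\mathcal P_n,\quad G_{n+N}=G_ng_n,\quad H_{n+1}=H_nh_n.\tag{18}$$
It follows that
$$\mathcal P_{n+r}=G_nH_ng_n\mathcal P_n,\qquad \mathcal Q_{n+r}=G_nH_nh_n\mathcal Q_n.\tag{19}$$
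Both $g_n$ and $h_n$ equal $T_{n+r}T_n/(T_{n+1}T_{n+N})$ times a function of the $\mathbf v$'s, and $h_n/g_n=P_{n+r}Q_n/(Q_{n+r}P_n)$. We may therefore impose
$$T_n=g_ng_{n-r}-h_nh_{n-r}.\tag{20}$$
This is a reversible recurrence of order $2r$, monomial in $T$. Its coefficient is non-zero because $\mathbf v_{n-r}$ and $\mathbf v_{n+r}$ are independent.

From (19) and (20) we obtain the identity
$$\frac{h_n-g_n}{G_{n-r}H_{n-r}T_{n-r}}\,\mathbf v_{n-r}+\mathbf v_n+\frac{G_nH_ng_nh_n(h_{n-r}-g_{n-r})}{T_{n+r}}\,\mathbf v_{n+r}=0.$$
Its coefficients must be those of (17). This gives
$$h_{n+r}-g_{n+r}=G_nH_nT_n-H_nT_{n+1}-G_nT_{n+N},$$
$$g_{n+r}g_n-h_{n+r}h_n=G_nH_ng_nh_n(h_{n-r}-g_{n-r})+H_nh_nT_{n+1}+G_ng_nT_{n+N}.$$
Since $g_n\neq h_n$, these two linear equations have the unique solution
$$h_{n+r}=H_n(G_ng_ng_{n-r}-T_{n+1}),\qquad g_{n+r}=G_n(H_nh_nh_{n-r}+T_{n+N}).\tag{21}$$

All denominators have disappeared. Equations (18), (20) and (21) define a *polynomial* mapping, whose state at time $n$ consists of the $6r$ variables
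$$g_k,h_k\ \ (n-r\le k\le n+N),\qquad H_n,\ \mathcal P_n,\qquad G_k,\mathcal Q_k\ \ (n\le k<n+N).$$
The state at time $0$ is a rational function of the $4r$ initial conditions of (17) and the $2r$ of (20), and it determines them rationally. We may thus compute degrees in the state variables.

Let $\Lambda=\Lambda_2$. The equation $\chi_2(\Lambda)=0$ can be written as
$$(\Lambda-1)(\Lambda^N-1)(1+\Lambda^{-r})=1.$$
Hence the mapping is homogeneous for the following positive weights:

| variable | $g_n,\ h_n$ | $T_n,\ \mathcal P_n,\ \mathcal Q_n$ | $G_n$ | $H_n$ |
|---|---|---|---|---|
| weight | $\Lambda^n$ | $\Lambda^n(1+\Lambda^{-r})$ | $\Lambda^n/(\Lambda^N-1)$ | $\Lambda^n/(\Lambda-1)$ |

The polynomials $T_n$, $\mathcal P_n$ and $\mathcal Q_n$ therefore have degree $\asymp\Lambda^n$.

It remains to exclude cancellations, which we do by a co-primeness argument in the spirit of [17]. By (18), $\mathcal P_n$ and $\mathcal Q_n$ are products of initial $\mathcal P$'s and $\mathcal Q$'s, which do not occur in $T_n$, and of factors $G_k,H_k$ with $0\le k<n$. Suppose that an irreducible factor of $T_n$ divides $G_kH_kg_kh_k$, with $0\le k\le n$ minimal.

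By (18) and (21), the step from time $j$ to $j+1$ is an isomorphism where $G_jH_jg_jh_j\ne0$. So at time $k$ the zero set of our factor becomes one of the hyperplanes $G_k=0$, $H_k=0$, $g_k=0$, $h_k=0$. The polynomial $T_n$ must vanish on that hyperplane.

However, the subspace where all $h$'s and $H$ vanish is invariant, and on it
$$T_j=g_jg_{j-r},\qquad g_{j+r}=G_jT_{j+N}.$$
Likewise, the subspace where all $g$'s and $G$'s vanish is invariant, and on it
$$T_j=-h_jh_{j-r},\qquad h_{j+r}=-H_jT_{j+1}.$$
On either subspace $T_n$ is a non-zero monomial. Each of the four hyperplanes contains one of these subspaces, so we have a contradiction.

**Theorem 3.** *For every $N\geq2$, the generic solution of the first late-confinement conditions (17) satisfies $\deg P_n\asymp\deg Q_n\asymp\Lambda_2^n$. The conditions and the mapping have the same dynamical degree.*

For $N=3$, $\Lambda_2$ is the largest root of $k^8-k^7-k^5+k^4-k^3-k+1$. This is the number $1.42501\ldots$ inferred in [1].

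## 6. The curious case of the second late confinement

We now take $\ell=3$ in (16). For $j=0,1,2$ put
$$\xi_{j,n}=-\frac{(\mathbf u_{j,n})_Q}{P_{n+1}},\qquad \eta_{j,n}=-\frac{(\mathbf u_{j,n})_P}{Q_{n+N}},$$
$$\Phi_j=\xi_j+\eta_j-\xi_j\eta_j,\qquad a_j=\frac{\xi_j}{\Phi_j},\qquad b_j=\frac{\eta_j}{\Phi_j}.$$
Then $\mathbf y_{j+1,n+r}=(Q_{n+N}/a_{j,n},\,P_{n+1}/b_{j,n})$. With $(\sigma,\tau)=(1,N)$ and $j=0,1$, it follows that
$$\xi_{0,n+\tau}=a_{2,n},\quad \eta_{0,n+\sigma}=b_{2,n},\quad \frac{\xi_{j+1,n+r}}{\xi_{0,n+r}}=1-\frac{b_{2,n}}{b_{j,n}},\quad \frac{\eta_{j+1,n+r}}{\eta_{0,n+r}}=1-\frac{a_{2,n}}{a_{j,n}}.\tag{22}$$
This system has a mirror symmetry $(\xi,a,\sigma)\leftrightarrow(\eta,b,\tau)$. Our local arguments will use only $\sigma+\tau=r$, so they apply to mirror images too. We write $\nu_j=\eta_j/\eta_0$.

Let the first component of $\mathbf y_{2,0}$ be $\zeta$, and let all the other $\mathbf y_{j,n}$, $0\le n\le N$, be generic. Each finite value of $\zeta$ corresponds to a hypersurface of initial conditions. A step of (16) is an isomorphism unless a component of some $\mathbf u_{j,n}$, or the scalar factor of $\mathcal R_n$, vanishes. Such regular steps keep $P_n$ and $Q_n$ non-zero. A singularity can therefore begin in only two ways.

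The first is $\Phi_{j,n}=0$, which gives $\mathbf y_{j+1,n+r}=0=\mathbf y_{0,n+r}$. We call this a *collision*. The map $\mathcal R_n$ contracts a conic to the origin, and near a generic point of the conic it is an isomorphism onto the blow-up of the origin. The following steps are isomorphisms near the generic point of the linear subspace $\mathbf y_{i+j+1}=\mathbf y_i$, and they raise $i$ by one every $r$ steps. When $i+j+1=3$, the vector $\mathbf u_i$ vanishes and $\mathcal R$ blows the origin up to a conic again. We are then back on a hypersurface on which no $P_n$ or $Q_n$ vanishes. Collisions are thus confined.

Let $t_{i,n}$ count the values of $\zeta$ at which a collision begins with $\mathbf y_{i,n}=0$, and write $t_n=t_{3,n}$. Summed over $\zeta$, collisions contribute the following orders of vanishing:
$$\begin{aligned}\xi_{j,n}&:\ t_{3-j,n-jr}-t_{n+1},\\ \eta_{j,n}&:\ t_{3-j,n-jr}-t_{n+N},\\ \Phi_{j,n}&:\ t_{j+1,n+r}+t_{3-j,n-jr}-t_{n+1}-t_{n+N}.\end{aligned}\tag{23}$$

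The second possibility is that one of $\xi_{1},\xi_2,\eta_1,\eta_2$ vanishes at some site $m$. This singularity is not confined, and we call it a *tail*. Including the point $\zeta=\infty$, there are three cases up to mirror symmetry:
$$\text{(A)}\ \ \nu_{2,m}=\epsilon,\qquad \text{(B)}\ \ \xi_{2,m}/\xi_{0,m}=1/\epsilon,\qquad \text{(C)}\ \ \nu_{1,m}=\epsilon.$$
In each case the other initial data of (22) are generic. These data are $\nu_{j,n}$ and $\xi_{j,n}/\xi_{0,n}$ for $j=1,2$ and $m\le n<m+r$, together with $\eta_{0,n}$ for $m\le n<m+\sigma$ and $\xi_{0,n}$ for $m\le n<m+\tau$.

To control a tail for all $n$, we introduce a second parameter $\omega$. Multiply the initial $\nu_{j,n}$ by $\omega^{n-m}$ and the initial $\eta_{0,n}$ by $\omega^r$. For $m<n<m+\tau$, multiply $1-\xi_{0,n}$ by $\omega^r$. For generic $\omega$ the data are still generic. We work in the local ring $\mathcal O$ at $\epsilon=\omega=0$, with maximal ideal $\mathfrak m$. A unit of $\mathcal O$ has order zero in $\epsilon$.

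Put $\delta_j=1/a_j-1=\eta_j(1-\xi_j)/\xi_j$. Set $\kappa_n=\omega^{n-m}$ and $e_{n-r}=1$ for $m\le n<m+r$. For $n\geq m$ define $e,f,s,d_j$ and the later $\kappa$'s by
$$(b_{0,n},b_{1,n},b_{2,n})=\eta_{0,n}\kappa_n\,(1/s_n,\ f_n,\ e_n),$$
$$\kappa_{n+r}=\eta_{0,n}\kappa_ne_{n-r},\qquad \delta_{j,n}=\kappa_{n+r}d_{j,n}.\tag{24}$$
Also put $k_n=\kappa_{n+\sigma}/(\kappa_ne_{n-r})$. We claim that at every site $n\ge m$:

- $e,f,s,d_0,d_1,d_2$ lie in $\mathcal O$;
- $\eta_0$ and $k$ lie in $\mathfrak m$;
- $d_2-d_0$, $d_2-d_1$, $f-e$ and $1-se$ are units.

In the initial window, $k_n$ equals $\omega^\sigma$ or $\eta_{0,n-\tau}\omega^{-\tau}$. Modulo $\mathfrak m$, the quantities $e,f,d_1,d_2$ are independent and generic, except that at $n=m$
$$\text{(A)}\ \ e\equiv d_2\equiv0,\qquad\text{(B)}\ \ e\equiv0,\qquad\text{(C)}\ \ f\equiv d_1\equiv0.$$
At $n=m$ we have $s\equiv\xi_0$ and $d_0\equiv1/\xi_0-1$, with $\xi_0$ generic. At the other sites $s\equiv d_0\equiv0$. The claim therefore holds in this window.

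For the induction, let a prime denote the shift $n\to n+r$. From (22) and (24),
$$k'=\kappa_nk_ne_{n-\tau}\in\mathfrak m,\qquad \eta_0'=b_{2,n+\tau}\in\mathfrak m,\qquad 1/\xi_0'-1=\delta_{2,n+\sigma}=k'\kappa'e_nd_{2,n+\sigma},$$
and
$$\xi_1'=\xi_0'(1-se),\qquad \xi_2'=\xi_0'\,\frac{f-e}{f},\qquad \nu_{j+1}'=a_2\kappa'(d_2-d_j).\tag{25}$$
Substituting into the definitions shows that the new quantities lie in $\mathcal O$, and that modulo $\mathfrak m$
$$f'\equiv\frac{d_2-d_0}{1-se},\quad d_2'\equiv\frac{d_2-d_1}{f-e},\quad e'\equiv fd_2',\quad d_1'\equiv sf',\quad d_0'\equiv s'\equiv0.\tag{26}$$
The residues thus evolve separately in each class of $n$ modulo $r$.

Start from a site of the initial window and put $\theta=d_2'/f'$. In every case the residue of $\theta$ is transcendental over those of $s$ and $f$, and these two are not both zero. After one step, $d_2'-d_1'\equiv f'(\theta-s)$ and $f'-e'\equiv f'(1-\theta f)$ are non-zero. After two steps, $d_0\equiv d_1\equiv s\equiv0$, and the ratio $e/f$ equals
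$$\frac{\theta-s}{\theta(1-\theta f)},$$
which is neither $0$ nor $1$. From then on (26) acts on this ratio by $x\mapsto1/(1-x)$, which permutes $\mathbb P^1\setminus\{0,1,\infty\}$. This proves the claim.

In particular, all the $a_j$ are units, and $f_n$ is a unit except for $f_m$ in case (C). By (25), for $n\geq m$ the quantities $\xi_0$, $\xi_1$, $\nu_1/\kappa$ and $\Phi_j=\xi_j/a_j$ have order zero in $\epsilon$, with only these exceptions:

- in case (B), $\Phi_{2,m}$ has a simple pole;
- in case (C), $\nu_{1,m}$ has a simple zero and $\Phi_{2,m+r}$ has a simple pole.

The orders of $\kappa_n$ and $\eta_{0,n}$ are non-negative and grow with $n$. By (24), they cancel in
$$\Psi_n=\frac{\nu_{1,n+r}\,\nu_{1,n-r}\,\eta_{0,n-r}}{\nu_{1,n}\,\eta_{0,n}\,\eta_{0,n-r+\sigma}}.$$
So the only contribution of a tail to $\Psi$ comes from the zero of $\nu_{1,m}$ in case (C). Mirror tails contribute nothing to $\Psi$.

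We can now count as in section 3. Let $u_n$ be the number of tails of type (C), or of its mirror type, that start at $n$. Write $R=S^r$ and $\Sigma=S+S^N$. We equate zeros and poles of $\Phi_0$, of $\Phi_1$, of $\Phi_2$, and of the product of $\Psi$ with its mirror image. Case (B) occurs only at $\zeta=\infty$ and affects a single site. Using (23), we find for all large $n$
$$Rt_1=(\Sigma-1)t,\qquad (R+R^{-1})t_2=\Sigma t,\qquad Rt+R^{-2}t_1-\Sigma t=R^{-1}u,$$
$$(R^2-R+1)(u+2R^{-1}t_2-2t)+\big(2+(R-2)\Sigma\big)t=0.\tag{27}$$
Here $t_1,t_2$ denote the sequences $t_{1,n},t_{2,n}$. The first and third equations give
$$R^2u=(R-1)\chi_3(S)\,t.$$
Without the term $u$ we would recover the characteristic polynomial of the mapping. The second and fourth equations, however, give
$$(R^2+1)(R^2-R+1)\,u=R(R-1)\big[2(R^2+1)-\Sigma(R+1)\big]t.$$
Hence $(R-1)\,\Xi(S)\,t=0$ for large $n$, where, with $R=k^r$ and $\Sigma=k+k^N$,
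$$\Xi(k)=(R^2+1)(R^2-R+1)\chi_3(k)-R^3\big[2(R^2+1)-\Sigma(R+1)\big].\tag{28}$$

The sequence $t_n$ tends to infinity. Indeed, $\eta_{0,n}$ has poles only at collisions, so its degree in $\zeta$ is $t_{n+N}$ for large $n$. Our line contains a point of type (A) with $m=0$. There, by $\eta_{0,n+1}=\eta_{0,n}\kappa_ne_n$ and (24), the order of $\eta_{0,n}$ tends to infinity.

By Pringsheim's theorem, $\lambda=\limsup t_n^{1/n}$ is a real root of $(k^r-1)\Xi(k)$, with $\lambda\geq1$. Since $\Xi(1)=-4$, the series $\sum t_nz^n$ has at most a simple pole at $z=1$. As $t_n\to\infty$, this rules out $\lambda=1$. So $\lambda>1$ and $\Xi(\lambda)=0$.

For $k>1$ we have $\Sigma<R+1$, so the square bracket in (28) exceeds $(R-1)^2>0$. It follows that $\chi_3(\lambda)>0$, that is, $\lambda>\Lambda_3$. Finally, $P_n$ has at least $t_n$ zeros on our line. We have proved the following.

**Theorem 4.** *For every $N\ge2$, the dynamical degree of the second late-confinement conditions is at least a real root $\lambda>1$ of (28). It is strictly greater than the dynamical degree $\Lambda_3$ of the mapping. In particular, this holds for the third-order mapping of [1].*

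## 7. Conclusion

The two exponentials found in [1] for the third-order mapping occur at every order, once the terms in $E_n$ are admitted. The resulting family (3), with (14) or (15), has quadratic degree growth and contains the deautonomisations proposed there. Inequality (11) also justifies the practice of computing degrees in the last initial condition, for recurrences that are homographic in their extreme variables.

The nonlinear form of full deautonomisation is more delicate. It holds exactly for the first late confinement, where the conditions lift to a weighted homogeneous polynomial mapping. It fails for the second, where the unconfined singularities of the conditions add the term $u$ in (27). The customary linear form is not affected: on the subfamily $P_n=Q_n$ the conditions reduce to $\chi_\ell(S)P=0$, whose largest real root is the dynamical degree for every $\ell$.

For $\ell=3$ we have proved only a lower bound on the dynamical degree of the conditions. Whether that bound is sharp, and how the conditions grow for $\ell\ge4$, remain open.
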